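\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Centering the cages of an egg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schramm, every combinatorial class of convex polyhedra has a member whose edges are tangent to a given smooth, strictly convex body $K$. If $K$ is a ball, then Springborn and L\'angi showed how to center such a polyhedron by M\"obius transformations, and L\'angi asked what remains of this for other bodies, where no such group is available. We prove that for every $K$, every class and every interior point $c$ of $K$, the polyhedron can be chosen so that its circumcenter, its Steiner point, or the center of mass of its vertices, its edges or its surface is $c$. The same holds for the center of mass of the solid, and for every proper affine invariant point, provided that $K$ is not symmetric about $c$. For the barycenter of the tangency points the statement is true if one vertex may pass through infinity, and false otherwise, even for symmetric bodies close to a ball. We also show that all simple classes, and asymptotically almost all classes, contain a Koebe polyhedron whose center of mass is the center of the sphere.
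\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A convex polyhedron in $\R^3$ is \emph{midscribed} about a convex body if each of its edges is tangent to the body. The Circle Packing Theorem of Koebe, Andreev and Thurston \cite{Koebe,Andreev,Thurston}, in the form proved by Brightwell and Scheinerman \cite{BS}, provides polyhedra midscribed about the unit ball $\BB$ in every combinatorial class. They are called \emph{Koebe polyhedra}, and within a class they differ only by M\"obius transformations. Schramm \cite{Schramm} discovered that roundness is not needed for existence. Call a convex body an \emph{egg} if it is strictly convex and has a unique supporting plane at each boundary point, and call a polyhedron midscribed about it a \emph{cage}.

\begin{thm}[Schramm]\label{thm:Schramm}
Every egg has a cage in every combinatorial class.
\end{thm}

Liu and Zhou \cite{LiuZhou} gave a second proof by intersection numbers. They also studied the six-parameter family of all cages, allowing vertices to pass through the plane at infinity.

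For the ball, the free parameters can be spent on centering. Springborn \cite{Springborn} proved that each class contains a Koebe polyhedron, unique up to isometry, for which the barycenter of the tangency points is the origin $o$. Another normalization is due to Bern and Eppstein \cite{BE}. Motivated by the static equilibria of polyhedra \cite{balancing}, L\'angi \cite{Langi} proved that many other centers of a Koebe polyhedron can be moved to $o$. These arguments all use the action of the M\"obius group. In \cite[Problem 4]{Langi} he asked whether an $o$-symmetric egg has, in every class, a cage whose tangency points have barycenter $o$, and whether other centers may be used instead. We answer both questions.

For a convex polyhedron $P$, let $\cc(P)$ be the center of the smallest ball containing $P$, let $\st(P)$ be its Steiner point, and let $\cm_k(P)$ be the center of mass of its $k$-skeleton. A \emph{proper affine invariant point} \cite{Grunbaum,MSW} is a continuous map that assigns an interior point to each convex body and commutes with invertible affine maps. Examples are $\cm_3$, the Santal\'o point, and the centers of the John and L\"owner ellipsoids. Our main result answers the second question, with no assumption of symmetry and for an arbitrary target point.

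\begin{thm}\label{thm:main}
Let $K$ be an egg, let $c\in\inter K$, and let $G$ be a combinatorial class of convex polyhedra.
\begin{itemize}
\item[(i)] If $g\in\{\cc,\st,\cm_0,\cm_1,\cm_2\}$, then $K$ has a cage $P\in G$ with $g(P)=c$.
\item[(ii)] If $K$ is not symmetric about $c$, then the same holds for $g=\cm_3$ and for every other proper affine invariant point $g$.
\end{itemize}
\end{thm}

The case $K=\BB$, $c=o$ of (i), for $\cc,\cm_0,\cm_1$ and $\cm_2$, is contained in \cite[Theorem 3]{Langi}. That theorem also treats incenters and the Euler line, which we do not consider.

The answer to the first question depends on whether the polyhedron has to be bounded. Projective cages are defined in Subsection~\ref{subsec:cages}.

\begin{thm}\label{thm:tangency}
\begin{itemize}
\item[(i)] For $K$, $c$ and $G$ as above, $K$ has a projective cage in $G$ for which the barycenter of the tangency points is $c$. All its vertices are finite, with at most one exception.
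\item[(ii)] There are an $o$-symmetric egg $K$, with $C^\infty$-class boundary of positive curvature, and a simplicial class $G$, such that no cage of $K$ in $G$ has tangency points with barycenter $o$.
\end{itemize}
\end{thm}

The case left out of Theorem~\ref{thm:main}(ii) includes \cite[Problem 1]{Langi}, which asks for a Koebe polyhedron with center of mass $o$. We solve it for most classes, and make no claim about the others.

\begin{thm}\label{thm:ball}
Assume that $G$ is simple, or that its edge graph has a non-facial $3$-cycle such that all faces sharing an edge with this cycle are triangles. Then $G$ contains a Koebe polyhedron $P$ with $\cm_3(P)=o$. Consequently, the proportion of the classes with $n$ edges that contain such a polyhedron tends to $1$ as $n\to\infty$.
\end{thm}

Section~\ref{sec:prelim} contains the notation and an outline of the method. In Section~\ref{sec:degenerations} we determine how cages degenerate, and in Section~\ref{sec:degree} we prove two lemmas on the degree of the centering equation. Theorems~\ref{thm:main}, \ref{thm:tangency} and \ref{thm:ball} are proved in Sections~\ref{sec:main}, \ref{sec:tangency} and \ref{sec:ball}, respectively. Section~\ref{sec:remarks} contains remarks and questions.

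\section{Preliminaries}\label{sec:prelim}

\subsection{Projective cages}\label{subsec:cages}

After a translation we assume that $c=o\in\inter K$. The class $G$ has $V$ vertices, $E$ edges and $F$ faces, all labelled, and $\E$ is its edge set. The support function $h_K$ of an egg is $C^1$-class away from $o$, and $\nabla h_K(n)$ is the boundary point with outer normal $n$. We write vectors of $\R^4$ as $X=(\kappa,x)$, identify $p\in\R^3$ with the ray through $(1,p)$, and denote the cone over $K$ by $\hat K$. Put
\[
H_n(X)=h_K(n)\kappa-n\cdot x .
\]
Then $X\in\hat K$ if and only if $H_n(X)\geq0$ for all $n\in\Sp^2$.

\begin{defn}
A \emph{projective cage} of $K$ in $G$ is a pointed $4$-dimensional polyhedral cone with the face lattice of $G$, such that each of its edges (that is, $2$-dimensional faces) meets $\hat K$ in exactly one ray, which lies in the relative interior of the edge.
\end{defn}

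For an edge $e$ this ray is a point $t_e\in\bd K$, whose outer unit normal we denote by $n_e$. The generators of the cone are denoted by $X_v=(\kappa_v,x_v)$. The vertex $v$ is \emph{finite}, \emph{at infinity} or \emph{beyond infinity} according as $\kappa_v$ is positive, zero or negative. A finite vertex is located at $p_v=x_v/\kappa_v$. The cages of $K$ are the projective cages with only finite vertices. Indeed, an edge of a cage cannot touch $K$ at a vertex, since all edges at that vertex would then be coplanar.

\begin{lem}\label{lem:caps}
Every projective cage has the following properties.
\begin{itemize}
\item[(a)] $H_{n_e}(X_v)\geq0$, with equality if and only if $v\in e$.
\item[(b)] For each $n$, at most one vertex satisfies $H_n(X_v)<0$.
\item[(c)] At most one vertex is not finite.
\end{itemize}
\end{lem}

\begin{proof}
The span of $e$ misses $\inter\hat K$, so $H_{n_e}$ vanishes on it. Let $S$ be a face containing $e$. By strict convexity the span of $S$ meets $\inter\hat K$. The intersection is convex, it avoids the span of every edge of $S$, and its closure contains a relative interior point of every edge of $S$. Hence it is contained in $S$. So $H_{n_e}$ takes positive values on both faces containing $e$, and it is a positive combination of the two functionals defining these faces. This proves (a).

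The vertices on which a linear functional is negative induce a connected subgraph. For $H_n$ no two of them are adjacent, as $H_n(1,t_e)\geq0$. This proves (b).

If $\kappa_v\leq0$, then $H_n(X_v)<0$ for all $n$ in an open hemisphere, and also in its closure if $\kappa_v<0$. By (b), two such vertices would generate opposite rays, which is impossible.
\end{proof}

\subsection{Idea of the proof}

We deform $K$ to the ball and follow the Brouwer degree of the equation $g(P)=o$. Deformations of this kind go back to \cite{Schramm,LiuZhou}. For the ball, the equation becomes a vector field in hyperbolic space, as in \cite{Springborn,Langi}.

The difficulty is that centered cages need not form a compact set. We show that the only danger is that one edge becomes infinitely long while all other vertices collapse to a point. We exclude this by prescribing the line of one edge, in a way adapted to $K$ and $g$. Each edge then receives a sign. If $L$ is the set of positive edges, the degree turns out to be $\pm(V-1-|L|)$.

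\subsection{Basic tools}

We regard $\inter\BB$ as the Klein model of $\HH^3$. M\"obius transformations act on $\R^4$ preserving the form $\langle X,X'\rangle=x\cdot x'-\kappa\kappa'$. A projective cage of $\BB$ defines two packings of $\Sp^2$, by vertex circles and by face circles. The corresponding hyperbolic planes are the \emph{vertex planes} and the \emph{face planes}. We use the following known facts.

\smallskip
(T1) Each class contains a Koebe polyhedron, and the projective cages of $\BB$ in the class are its M\"obius images \cite{BS,Schramm}.

\smallskip
(T2) Every first order deformation of a projective cage of $\BB$ that preserves the incidences and the tangencies is induced by an infinitesimal M\"obius transformation.

This is the case of the ball in Schramm's transversality theorem \cite{Schramm,LiuZhou}. It also follows from the usual proof of (T1) \cite{BS,BobSpr}. Project stereographically from a tangency point. Four circles become the sides of a rectangle, and this rectangle is tiled by right kites, one for each orthogonal pair of the other circles. The angle sums at the centers of the circles are constant. Differentiating them, we find that the variation of the logarithm of the radius is harmonic, with positive weights, on a connected graph. Hence it is constant, and the deformation is an infinitesimal similarity.

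\smallskip
(T3) Take at least three distinct points of $\Sp^2$. The sum of the unit vectors at $q\in\HH^3$ pointing towards them is the negative gradient of a proper function with positive definite Hessian. Hence there is a M\"obius transformation, unique up to $O(3)$, that moves their barycenter to $o$ \cite{Springborn}.

\smallskip
(T4) Let $M$ be a compact $3$-ball with corners, and let a vector field be transversal to each facet of $M$. If $M^-$ is the union of the facets where the field points outward, then the total index of its zeros is $\chi(M^-)-1$. This is the Poincar\'e--Hopf formula for isolating blocks \cite{Srzednicki}.

\section{Degenerations of cages}\label{sec:degenerations}

In this section the generators have Euclidean length $1$, and $K_i\to K$ is a sequence of eggs converging to an egg.

\begin{lem}\label{lem:compact}
Let $P_i\in G$ be a projective cage of $K_i$, and assume that the generators and the tangency points of $P_i$ converge to $X_v$ and $t_e$. Then one of the following holds.
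\begin{itemize}
\item[(a)] The $X_v$ generate a projective cage of $K$ in $G$, with tangency points $t_e$.
\item[(b)] There is a point $\xi\in\bd K$, with normal $n$, such that $H_n(X_v)=0$ for all $v$, and all but at most two of the $X_v$ are positive multiples of $(1,\xi)$. Moreover, $t_e=\xi$ for every edge $e$, except possibly an edge joining two exceptional vertices.
\end{itemize}
\end{lem}

\begin{proof}
Let $n_e$ be the normal of $K$ at $t_e$. In the limit $H_{n_e}(X_v)\geq0$, with equality if $v\in e$, and Lemma~\ref{lem:caps}(b) remains valid. Call $v$ \emph{small} if $X_v\in\hat K$. Then $X_v$ is a positive multiple of $(1,t_e)$ for every edge $e$ at $v$.

We claim that for each $n$, at most two vertices that are not small satisfy $H_n(X_v)=0$. For such a vertex, $d_v=x_v-\kappa_v\nabla h_K(n)$ is orthogonal to $n$. If $d_v=o$, then $\kappa_v<0$, and $H_{n'}(X_v)<0$ for all unit vectors $n'\neq n$. In this case all other vertices are small. Otherwise we use that
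\[
H_{n+s\tau}(X_v)=-s\,\tau\cdot d_v+o(s)\qquad(\tau\perp n,\ s\to0).
\]
Among any three nonzero vectors, two have positive product with a common $\tau$. So three such vertices would contradict Lemma~\ref{lem:caps}(b).

Suppose that some vertex is small, and take a connected component of the graph induced by the small vertices. Its vertices are all located at one point $\xi$. Its neighbors are not small, and they satisfy $H_n(X_v)=0$ for the normal $n$ at $\xi$. Thus it has at most two neighbors. Since the edge graph is $3$-connected, there are no further vertices, and (b) holds.

Suppose now that no vertex is small. By the claim, $H_{n_e}(X_v)>0$ for $v\notin e$. It follows that the $X_v$ are pairwise linearly independent, that they generate a pointed cone, and that every edge of $G$ is an edge of this cone. In particular, the cone is $4$-dimensional. The cycle of a face of $G$ lies in a supporting hyperplane, so it is the boundary of a facet. These facets cover each edge of $G$ twice, and hence there are no other facets. Finally, $(1,t_e)$ lies on the edge $e$, and it is not on the ray of a generator. So (a) holds.
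\end{proof}

\begin{defn}
A sequence of polyhedra $P_i\in G$ is a \emph{spike} if their cones converge to a cone of class $G$ with one vertex at infinity and all other vertices finite. It is a \emph{needle at the edge $e=vw$} if $p_v$ and $p_w$ tend to infinity in opposite directions $\pm u$, the line of $e$ converges to a line $\ell$, and all other vertices converge to a point $\xi\notin\ell$.
\end{defn}

For a needle, let $\pi_i$ and $\pi_u$ be the orthogonal projections along the edge $e$ of $P_i$ and along $u$. Then $\pi_i(P_i)$ converges to the segment $[\pi_u(\xi),\pi_u(\ell)]$. A sequence of points of the $P_i$ has \emph{height} $\lambda$ if its projections converge to $(1-\lambda)\pi_u(\xi)+\lambda\pi_u(\ell)$.

\begin{lem}\label{lem:trichotomy}
Let $P_i\in G$ be a cage of $K_i$ with $o\in P_i$. Then some subsequence converges to a cage of $K$, or is a spike, or is a needle at an edge $e$. In the last case $\xi\in\bd K$, the direction $u$ is tangent to $K$ at $\xi$, the line $\ell$ is tangent to $K$, the tangency points of the edges other than $e$ tend to $\xi$, and $o$ has a height $s\in(0,1)$.
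\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:compact} to a subsequence. In case (a), use Lemma~\ref{lem:caps}(c). In case (b), write $(1,o)$ as a nonnegative combination of the generators of $P_i$. Since $H_n(1,o)>0$ while $H_n(X_v)=0$ for all $v$, the coefficients are unbounded. Hence a nontrivial nonnegative combination of the limits $X_v$ vanishes. As all $\kappa_v\geq0$, there are two exceptional vertices, and $X_v=-X_w=(0,u)$ with $u\perp n$.

Project $P_i$ along $p_v-p_w$. The image contains $o$, and it is the convex hull of one point and of points tending to $\pi_u(\xi)\neq o$. So this one point is a vertex of the image, and $vw$ is an edge. Along a subsequence its line converges to a tangent line $\ell$ of $K$. The segment $[\pi_u(\xi),\pi_u(\ell)]$ is a chord of $\pi_u(K)$ containing the interior point $o$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:centers}
Each center $g$ in Theorem~\ref{thm:main} tends to infinity along every spike. If it has a height along a needle, then this height is $1$ for $\cc$ and $\st$, it is $2/3$ for $\cm_2$, it is greater than $1/2$ for $\cm_1$, it is $2/V$ for $\cm_0$, and it is $1/2$ for a proper affine invariant point.
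\end{lem}

\begin{proof}
Recall that $\st(P)$ is the average of the vertices, each weighted by the fraction of $\Sp^2$ that consists of outer normals at it.

Consider a spike with $|p_v|\to\infty$. The statement is clear for $\cm_0$. The edges and the faces at $v$ have measure of order $|p_v|$, and the others are bounded. This settles $\cm_1$ and $\cm_2$. The Steiner weight of $v$ tends to $1/2$. The smallest ball containing $P_i$ has radius $|p_v|/2+O(1)$, so its center has norm at least $|p_v|/2-O(1)$. If we contract $P_i$ in the direction of $p_v$ by the factor $|p_v|$, the result converges to a pyramid, and a proper affine invariant point converges to an interior point of it. So before the contraction this point tends to infinity.

Consider a needle at $vw$. The statement is again clear for $\cm_0$. For large $i$, the ball with diameter $[p_v,p_w]$ contains $P_i$, so $\cc(P_i)$ lies on $e$. The Steiner weights of $v$ and $w$ both tend to $1/2$. Up to a negligible part, the surface consists of two triangles with base $e$ and apex near $\xi$, which gives $2/3$. If $v$ and $w$ have degrees $d_v$ and $d_w$, then the height of $\cm_1$ is the limit of
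\[
\frac{(d_v+1)|p_v|+(d_w+1)|p_w|}{2(d_v|p_v|+d_w|p_w|)}\geq\frac12+\frac1{2\max\{d_v,d_w\}}.
\]

Finally, choose affine coordinates in which $p_v$, $p_w$ and a third vertex are $(1,0,0)$, $(0,1,0)$ and $(0,0,0)$. Take the third axis orthogonal to their plane, and scale it so that $P_i$ has width $1$ in this direction. The Euclidean length of this unit tends to $0$. The altitudes of the triangle formed by the three vertices are bounded away from $0$. Hence the first two coordinates of all remaining vertices tend to $0$. So in these coordinates a subsequence of $P_i$ converges to a tetrahedron with vertices $(1,0,0)$, $(0,1,0)$, $(0,0,z)$ and $(0,0,z+1)$. Every affine invariant point of a tetrahedron is its centroid, and this gives the height $1/2$.
\end{proof}

\section{The degree of the centering equation}\label{sec:degree}

Fix an orientation of $G$ and a directed edge $e_0$. For an oriented tangent line $\ell_0$ of $K$, let $\C(K,\ell_0)$ be the set of positively oriented projective cages whose edge $e_0$ runs along $\ell_0$.

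Let $P^0\in G$ be a positively oriented Koebe polyhedron, and let $\ell_0$ be tangent to $\BB$. For each $q\in\HH^3$ there is a unique orientation preserving M\"obius transformation $T_q$ with $T_q(q)=o$ and $T_qP^0\in\C(\BB,\ell_0)$. By (T1), this identifies $\C(\BB,\ell_0)$ with $\HH^3$. A map $\Phi$ from a subset of $\C(\BB,\ell_0)$ to $\R^3$ then becomes the vector field $q\mapsto(dT_q)^{-1}\Phi(T_qP^0)$.

\begin{lem}\label{lem:continuation}
Let $(K_\tau,\ell_\tau)$, $0\leq\tau\leq1$, be a continuous family of eggs with oriented tangent lines, where $K_1=\BB$. Let $\W$ be an open subset of
$\C=\bigcup_\tau\{\tau\}\times\C(K_\tau,\ell_\tau)$,
and let $\Phi:\W\to\R^3$ be a continuous map with compact zero set. If the vector field obtained for $\tau=1$ has nonzero total index, then $\Phi$ has a zero with $\tau=0$.
\end{lem}

\begin{proof}
Describe a cone by its unit generators and its unit face functionals. This gives a point of the oriented manifold $N=(\Sp^3)^{V+F}$, whose dimension is $3E+6$. Define a continuous map $\Psi:[0,1]\times N\to\R^{3E+3}$ with the following coordinates:
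\begin{itemize}
\item the $2E$ values of the face functionals on the incident generators;
\item for each edge $vw\neq e_0$, the minimum of $\|x\|_{K_\tau}-\kappa$ on the segment $[X_v,X_w]$, where $\|\cdot\|_{K_\tau}$ is the gauge function;
\item four linear forms whose vanishing means that both ends of $e_0$ lie in the plane spanned by $\ell_\tau$.
\end{itemize}
Apart from $\Psi=0$, membership in $\C$ is defined by open conditions. So there is an open set $U\subset[0,1]\times N$ with $U\cap\Psi^{-1}(0)=\W$. Extend $\Phi$ continuously to $U$. The map $(\Psi,\Phi)$ has compact zero set in $U$, so its Brouwer degree on the slice $U_\tau$ does not depend on $\tau$.

For $\tau=1$, the map $\Psi$ is smooth near $\C(\BB,\ell_1)$. By (T2), the kernel of its differential is $3$-dimensional there. Thus $\Psi$ is a submersion along the connected manifold $\C(\BB,\ell_1)\cong\HH^3$. The degree of $(\Psi,\Phi)$ therefore equals, up to sign, the degree of the restriction of $\Phi$ to this manifold. The latter is the total index, up to sign.
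\end{proof}

We apply this lemma after deforming $g$ to a model. For $L\subseteq\E$ and a cage $P$, let $g_L(P)$ be the weighted average in which each vertex $p_v$ has weight $|p_v|^{-1/2}$, and for each $vw\in L$ the point $t_{vw}$ has weight $\min\{|p_v|,|p_w|\}$. Then $g_L(P)\in\inter P$. For the sequences in Lemma~\ref{lem:trichotomy}, the definition gives at once:
\begin{equation}\label{eq:model}
\begin{array}{l}
g_L\text{ tends to infinity along a spike;}\\
\text{along a needle at $e$, it has height $1$ if $e\in L$, and $0$ if $e\notin L$.}
\end{array}
\end{equation}
Let $D\subset\HH^3$ be the set of points $q$ for which $T_qP^0$ is bounded. It is the open region bounded by the vertex planes of $P^0$. By \eqref{eq:model} and Lemma~\ref{lem:trichotomy}, the zero set of $g_L$ in $D$ is compact.

\begin{lem}\label{lem:index}
The vector field $g_L$ on $D$ has total index $V-1-|L|$.
\end{lem}

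\begin{proof}
The vertex and face planes of $P^0$ bound a right-angled ideal polyhedron $\Pi$, whose ideal vertices are the points $t_e$. A point $q\in D$ lies in $\inter\Pi$ exactly when $o\in\inter T_qP^0$. Thus all zeros lie in $\inter\Pi$. Remove from $\Pi$ small horoballs about the ideal vertices, and then thin collars of the vertex planes. We obtain a compact ball with corners $M$ that contains all zeros in its interior. It has a facet for each face, a facet for each vertex, and a horospherical rectangle for each edge.

On a face facet, $o$ lies in the plane of the corresponding face of $T_qP^0$. Since $g_L\in\inter T_qP^0$, the field points inward.

On the facet of a vertex $v$, the outer normal has the direction of $p_v$. If the collars are thin, then $p_v$ is very far and the other vertices are bounded. So the field points outward.

On the rectangle of $e=vw$, the outer normal is the tangency point $t_e$ of $T_qP^0$. Use the half space model with this ideal vertex at infinity. As the horoball shrinks, the distances of $q$ from the planes of $v$ and $w$ tend to $0$, and all other vertex planes are seen almost straight below $q$. Thus $|p_v|,|p_w|\to\infty$, while all other vertices and tangency points approach $-t_e$. Since $p_v\cdot t_e=p_w\cdot t_e=1$, the product $g_L\cdot t_e$ tends to $1$ if $e\in L$, and to $-1$ otherwise.

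So $M^-$ consists of $V$ disjoint discs, joined by one rectangle for each edge in $L$. Hence $\chi(M^-)=V-|L|$, and (T4) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The choice of the marked line}

Let $\ell_0$ touch $K$ at $\xi_0$ and have direction $u_0$. For a direction $u$ tangent to $K$ at $\xi_0$, consider the chord of $\pi_u(K)$ that starts at $\pi_u(\xi_0)$ and passes through $o$. Let $r(u)$ be the fraction of this chord that lies before $o$.

Consider a needle at $e$, formed by cages in $\C(K,\ell_0)$ that contain $o$. If $e\neq e_0$, then $\xi=\xi_0$ by Lemma~\ref{lem:trichotomy}, and if $e=e_0$, then $\ell=\ell_0$. So the height of $o$ is
\[
s=r(u)\quad\text{if }e\neq e_0,\qquad s=1-r(u_0)\quad\text{if }e=e_0.
\]
We choose $\ell_0$ and $L\subseteq\E$ so that for every such needle, any height $\lambda$ of $g$ satisfies
\begin{equation}\label{eq:signs}
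\lambda>s\ \text{ if }e\in L,\qquad\lambda<s\ \text{ if }e\notin L.
\end{equation}

\emph{Case 1: $g\in\{\cc,\st,\cm_1,\cm_2\}$.} Here $\lambda>1/2$. The difference of the radial functions of $K$ and $-K$ is odd, so there is a point $\xi_0$ with $\pm\xi_0\in\bd K$. Let $u_0$ be parallel to the tangent planes at both $\xi_0$ and $-\xi_0$. Then $r(u)\leq1/2$ for all $u$, and $r(u_0)=1/2$. Take $L=\E$.

\emph{Case 2: $g=\cm_0$ and $V\geq5$.} Here $\lambda<1/2$. Choose $n_0$ with $h_K(n_0)=h_K(-n_0)$, and put $\xi_0=\nabla h_K(n_0)$. The vector $\xi_0+\nabla h_K(-n_0)$ is orthogonal to $n_0$, so it is a multiple of some unit vector $u_0\perp n_0$. For every $u\perp n_0$, the set $\pi_u(K)$ lies in the slab $|n_0\cdot x|\leq h_K(n_0)$, and hence $r(u)\geq1/2$. Equality holds for $u_0$, because $-\pi_{u_0}(\xi_0)=\pi_{u_0}(\nabla h_K(-n_0))$. Take $L=\emptyset$.

\emph{Case 3: $g$ is a proper affine invariant point and $K\neq-K$.} Here $\lambda=1/2$. Choose $\xi_0\in\bd K$ with $-\xi_0\in\inter K$, and let $u_0$ be arbitrary. Then $r(u)<1/2$ for all $u$. Take $L=\E\setminus\{e_0\}$.

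\smallskip
For tetrahedra $\cm_0=\cm_3$, so the only remaining case is $g=\cm_0$, $V=4$ and $K=-K$. Here Auerbach's construction gives the cage directly. Let $b_1,b_2,b_3\in K$ maximize $|\det(b_1,b_2,b_3)|$. The tangent plane at each $b_i$ is parallel to the other two vectors. Hence the points $\pm b_1\pm b_2\pm b_3$ with an even number of minus signs span a cage with $\cm_0=o$.

\subsection{The deformation}

We apply Lemma~\ref{lem:continuation}, where $\W$ is the set of bounded cages. For $\tau\leq1/2$ keep $K$ and $\ell_0$ fixed, and put $\Phi=(1-2\tau)g+2\tau g_L$. For $\tau\geq1/2$ put $\Phi=g_L$ and $K_\tau=(2-2\tau)K+(2\tau-1)\BB$. This body is an egg, and we let $\ell_\tau$ be its tangent line with the same normal and direction as $\ell_0$.

Since $\Phi(P)\in P$, each zero of $\Phi$ is a cage containing $o$. By Lemma~\ref{lem:trichotomy}, the zero set is compact unless it contains a spike or a needle. Along a spike, $g$ and $g_L$ tend to infinity. As they lie in the cage, both do so in the direction of the escaping vertex. Thus $\Phi$ tends to infinity as well. Along a needle, the height of $\Phi$ differs from $s$, by \eqref{eq:model} and \eqref{eq:signs} if $\tau\leq1/2$, and by \eqref{eq:model} and $0<s<1$ if $\tau\geq1/2$. So the zero set is compact.

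By Lemma~\ref{lem:index}, the total index for $\tau=1$ is $V-1-E$, $V-1$ and $V-E$ in the three cases, respectively. None of these is zero. Hence $g(P)=o$ for some cage $P$ of $K$. \qed

\section{Proof of Theorem~\ref{thm:tangency}}\label{sec:tangency}

\subsection{Proof of (i)}

Choose $\xi_0$ with $\pm\xi_0\in\bd K$, and rescale so that $|\xi_0|=1$. Let $K_\tau$ have the gauge function $(1-\tau)\|\cdot\|_K+\tau|\cdot|$. It is an egg with $\pm\xi_0$ on its boundary. Choose a tangent line $\ell_\tau$ at $\xi_0$ continuously. Let $\W=\C$, and let $\Phi$ be the barycenter of the tangency points.

If a sequence of zeros degenerated as in Lemma~\ref{lem:compact}(b), we would have $(E-1)\xi+\eta=o$ for two boundary points $\xi,\eta$ of some $K_\tau$, one of which is $\xi_0$. This is impossible, since $-\xi_0\in\bd K_\tau$. So the zero set is compact. By (T3), the total index for $\tau=1$ is $-1$. Now apply Lemma~\ref{lem:continuation} and Lemma~\ref{lem:caps}(c).

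\subsection{Reduction of (ii) to finitely many marked edges}

To \emph{stack} a vertex on a triangular face means to join a new vertex to its three vertices. Let $k\geq6$ and $m$ be even. Start with the bipyramid with apices $v,w$ over the cycle $y_1,\dots,y_k$. For each $j$, put $y_{j,0}=y_j$ and $y_{j,1}=y_{j+1}$, and for $i=2,\dots,m$ stack a vertex $y_{j,i}$ on the triangle $vy_{j,i-1}y_{j,i-2}$. Denote the resulting class by $G_0$, and the edge $vy_{j,m}$ by $e_j$.

For an even $C^\infty$-class function $f$ on $\Sp^2$, let $K_\varepsilon$ be the body with support function $1+\varepsilon f$. For small $\varepsilon$ it is an $o$-symmetric egg with $C^\infty$-class boundary of positive curvature.

\begin{lem}\label{lem:beyond}
There are $k$, $m$ and $f$ with the following property. If $\varepsilon>0$ is sufficiently small, then in every projective cage of $K_\varepsilon$ in $G_0$ with $\sum_jt_{e_j}=o$, the vertex $v$ is beyond infinity.
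\end{lem}

We first deduce (ii). Fix such a body $K=K_\varepsilon$. Obtain $G_N$ from $G_0$ by stacking, for each $j$, a chain of $N$ new vertices, each on a triangle containing $e_j$. Suppose that for infinitely many $N$, the body $K$ has a cage in $G_N$ whose tangency points have barycenter $o$. Delete the new vertices. By Lemma~\ref{lem:caps}(a) all edges of $G_0$ remain edges, so we obtain cages in $G_0$. Apply Lemma~\ref{lem:compact} to a subsequence of these, with limit generators $X_v$.

For $\delta>0$, the unit vectors at distance at least $\delta$ from $\hat K$ are covered by finitely many sets $\{H_n<0\}$. By Lemma~\ref{lem:caps}(b), the number of generators among them is bounded independently of $N$. On the other hand, suppose that vertices of the $j$th chain tend to a point $\zeta\in\bd K$, with normal $n$. Then the tangency points of their edges tend to $\zeta$. As these vertices are adjacent to both ends of $e_j$, we have $H_n(X_v)=H_n(X_{y_{j,m}})=0$.

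In case (a) of Lemma~\ref{lem:compact} this forces $\zeta=t_{e_j}$. So the barycenters tend to $\frac1k\sum_jt_{e_j}$, which is therefore $o$. Since $\kappa_v\geq0$, this contradicts Lemma~\ref{lem:beyond}. In case (b) it forces $\zeta=\xi$ for all but two values of $j$. Then asymptotically at least two thirds of the tangency points approach $\xi$. As $K=-K$, their barycenter is not $o$. Thus $G_N$ satisfies (ii) for all large $N$.

In the rest of this section we prove Lemma~\ref{lem:beyond}. We express $\kappa_v$ to second order in $\varepsilon$ as a quadratic form in $f$. Then we choose $f$ at random so that this form has the same sign for all rotated copies of $f$.

\subsection{The second variation}

Put $\omega=(0,0,1)$ and $n(\theta)=(\cos\theta,\sin\theta,0)$. Near the equator we use the longitude $\theta$ and the third coordinate $z$ as coordinates. Generators are now normalized by $\langle X,X\rangle=1$. Let $P^*\in G_0$ be the projective cage of $\BB$ that has $X_v=(0,\omega)$ and is invariant under the rotation by $2\pi/k$ about $\omega$. Its edges $e_j$ touch $\BB$ at equally spaced points $n(\theta_j)$.

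Consider a projective cage as in Lemma~\ref{lem:beyond}. By Lemma~\ref{lem:compact}, (T1) and (T3), for small $\varepsilon$ it is close to $RP^*$ for some $R\in O(3)$. Replace $f$ by $f\circ R$; as $f$ is even, we may take $R\in SO(3)$. Adjusting $R$, we may assume that the cage is close to $P^*$, that $x_v$ is a positive multiple of $\omega$, and that $n_{e_1}$ has longitude $\theta_1$. By (T2), (T3) and the Implicit Function Theorem, such a cage is unique and depends smoothly on $(\varepsilon,R)$. We write $f$ for $f\circ R$, and use a dot for the derivative at $\varepsilon=0$.

We have $t_{e_j}=n_{e_j}+\varepsilon W(n_{e_j})$, where $W$ is the gradient of the $1$-homogeneous extension of $f$. Since $W$ is odd and $k$ is even, $\sum_jW(n(\theta_j))=o$. The equation $H_{n_{e_j}}(X_v)=0$ gives $n_{e_j}\cdot\omega=\kappa_v(1+O(\varepsilon))$. So the third coordinate of $\sum_jt_{e_j}=o$ shows that $\kappa_v=O(\varepsilon^2)$. Thus $\dot X_v=0$, and $n_{e_j}=n(\theta_j+\varepsilon\delta_j)+O(\varepsilon^2)$ for some numbers $\delta_j$. On the equator $W\cdot\omega=f_z$. Expanding $\sum_jt_{e_j}=o$ further, we get $\sum_j\delta_jn'(\theta_j)=o$ and
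\begin{equation}\label{eq:Q}
\kappa_v=-\varepsilon^2Q(R)+O(\varepsilon^3),\qquad Q(R)=\frac1k\sum_j\zeta_j\delta_j,\qquad\zeta_j=f_{\theta z}(n(\theta_j)),
\end{equation}
uniformly in $R$. So it suffices to find $k,m,f$ with $Q(R)>0$ for all $R$.

For an edge $e=ab$ of $P^*$ we have $\langle X_a,X_b\rangle=-1$ and $X_a+X_b=(\kappa_a+\kappa_b)(1,n_e)$. When we differentiate $H_{n_e}(X_a+X_b)=0$, the variation of $n_e$ drops out, and we obtain the linear system
\begin{equation}\label{eq:linear}
\langle X_a,\dot X_b\rangle+\langle X_b,\dot X_a\rangle=\sigma_e:=(\kappa_a+\kappa_b)^2f(n_e),\qquad\langle X_a,\dot X_a\rangle=0,\qquad\dot X_v=0.
\end{equation}
Let $(\kappa,x)$ be the generator of $y_{j,m}$. The horizontal parts of $t_{e_j}$ and $x/\kappa$ agree up to $O(\varepsilon^2)$, and hence
\begin{equation}\label{eq:delta}
\delta_j=n'(\theta_j)\cdot\dot x/\kappa-f_\theta(n(\theta_j)).
\end{equation}
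Let $\delta_j^0$ be the right-hand side of \eqref{eq:delta} for any one solution of \eqref{eq:linear}. Two solutions differ by an infinitesimal M\"obius transformation preserving the equator. Therefore $\delta_j=\delta_j^0+A+B\cdot n'(\theta_j)$ for some $A\in\R$ and $B\in\R^2$. Using $\sum_j\delta_jn'(\theta_j)=o$ and $\sum_j\zeta_j=0$, we obtain
\begin{equation}\label{eq:Q2}
Q=\frac1k\sum_j\zeta_j\delta_j^0-2\Big(\frac1k\sum_j\delta_j^0\,n'(\theta_j)\Big)\cdot\Big(\frac1k\sum_j\zeta_j\,n'(\theta_j)\Big).
\end{equation}

\subsection{A solution of the linear system}

In this subsection $C\geq1$ and the implied constants are absolute, $\|f\|$ is the maximum norm, and $\varphi=(1+\sqrt5)/2$.

We begin with the bipyramid. Put $\kappa=1/\sin(\pi/k)$ and $\tanh(\chi/2)=1/\kappa$, and write $n_j$ and $n_j'$ for the values of $n$ and $n'$ at $2\pi j/k$. Then $X_{y_j}=(\kappa,\kappa n_j-\omega)$ and $X_w=(\sinh\chi,-\omega\cosh\chi)$. Substitute
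\[
\dot X_w=\alpha(\cosh\chi,-\omega\sinh\chi),\qquad\dot X_{y_j}=(a_j,\ b_jn_j+s_jn_j'+r_j\omega)
\]
into \eqref{eq:linear}. The equations become
\begin{gather*}
r_j=\sigma_{vy_j},\qquad\kappa(b_j-a_j)=r_j,\qquad a_j\sinh\chi+r_j\cosh\chi+\alpha\kappa=-\sigma_{wy_j},\\
s_j-s_{j+1}=(a_j+a_{j+1})\tan\frac\pi k+\frac{\sigma_{y_jy_{j+1}}+(1-\cos\frac{2\pi}k)(r_j+r_{j+1})}{2\cos\frac\pi k}.
\end{gather*}
For exactly one $\alpha$ the differences $s_j-s_{j+1}$ add up to zero. With this $\alpha$ and $s_1=0$ we get a solution, linear in $f$, of size $O(k^C\|f\|)$.

Now fix $j$. Put $N_i=X_{y_{j,i}}+X_v=\kappa_i(1,n(\vartheta_i))$, so that $\vartheta_m=\theta_j$. These null vectors lie in $X_v^\perp$, and
\[
\langle N_i,N_l\rangle=-2\quad(0<|i-l|\leq2),\qquad N_{i+3}=2N_{i+2}+2N_{i+1}-N_i .
\]
The recursion has the characteristic roots $\varphi^2,-1,\varphi^{-2}$, and $\kappa_0=\kappa_1=\kappa$, $\kappa_2=2\cot\frac\pi{2k}$. Hence $\kappa_i$ has order $k\varphi^{2i}$, and $\kappa_{i+1}/\kappa_i\to\varphi^2$ as $i\to\infty$, uniformly in $k$. Moreover, $\kappa_i\kappa_{i+1}(1-\cos(\vartheta_i-\vartheta_{i+1}))=2$, and all later angles lie between $\vartheta_i$ and $\vartheta_{i+1}$. Thus $|\vartheta_i-\theta_j|=O(1/\kappa_i)$.

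Write $\dot X_{y_{j,i}}=\dot N_i+\varrho_iX_v$, where $\dot N_i\perp X_v$ and $\varrho_i=\sigma_{vy_{j,i}}$. The remaining equations of \eqref{eq:linear} are
\begin{equation}\label{eq:gram}
\langle N_i,\dot N_i\rangle=\varrho_i,\qquad\langle N_i,\dot N_l\rangle+\langle N_l,\dot N_i\rangle=\sigma_{y_{j,i}y_{j,l}}+\varrho_i+\varrho_l\quad(0<|i-l|\leq2).
\end{equation}
They determine $\dot N_2,\dot N_3,\dots$ one after the other. Let $A_i$ be the linear map of $X_v^\perp$ with $A_iN_l=\dot N_l$ for $l=i-2,i-1,i$. After enlarging $C$, the norm of $A_2$ is $O(k^C\|f\|)$.

By \eqref{eq:gram}, the symmetric part of $A_i$ is determined by the numbers $\sigma_e$, where $e$ runs over the edges among $v,y_{j,i-2},y_{j,i-1},y_{j,i}$. The difference $A_{i+1}-A_i$ vanishes on $N_{i-1}$ and $N_i$, so it is determined by its symmetric part. Therefore its matrix in the basis $N_{i-1},N_i,N_{i+1}$ has entries that are linear combinations, with bounded coefficients, of the $\sigma_e$ for the edges among $v,y_{j,i-2},\dots,y_{j,i+1}$.

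In this basis the vector $(1,n(\theta_j))$ has coordinates $O(1/\kappa_i)$, and the $n'(\theta_j)$-components of the basis vectors are $O(1)$. Let $\E_{j,i}$ be the set of the three edges created together with $y_{j,i}$. Summing the differences $A_{i+1}-A_i$ in \eqref{eq:delta}, we get
\begin{equation}\label{eq:response}
\delta_j^0=-f_\theta(n(\theta_j))+\sum_{i=3}^m\sum_{e\in\E_{j,i}}\gamma_ef(n_e)+O(k^C\|f\|),\qquad\gamma_e=O(\kappa_i)\ \text{ for }e\in\E_{j,i}.
\end{equation}
Here the error term is linear in $f$, and the coefficients $\gamma_e$ are the same for all $j$.

Put $\rho=1/\kappa_m$, and use the magnified coordinates $(\theta-\theta_j,z)/\rho$. As $m\to\infty$, the circles of $y_{j,m},y_{j,m-1},y_{j,m-2},\dots$ converge to circles of radii $1,\varphi^2,\varphi^4,\dots$ that touch the first axis from below. The tangency point of $e_j$ is the origin. That of $e^*=y_{j,m-1}y_{j,m}$ converges to a point
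\[
\eta=\frac{(\pm2\varphi,-2\varphi^2)}{1+\varphi^2},\qquad|\eta|=1.70\ldots
\]
That of $y_{j,m-2}y_{j,m}$ converges to a point of norm $2\varphi^2/\sqrt{1+\varphi^4}=1.86\ldots$ All other limit points lie on the axis at distance at least $2\varphi$ from the origin, or at depth at least $\varphi^2$ below it.

The number $\sigma_{e^*}$ affects only $\dot N_m$. Its contribution is orthogonal to $N_m$ and $N_{m-2}$, and has product $\sigma_{e^*}$ with $N_{m-1}$. So the $n'(\theta_j)$-component of this contribution is
\[
\frac{\sigma_{e^*}}{\kappa_{m-1}\sin(\vartheta_{m-1}-\theta_j)-\kappa_{m-2}\sin(\vartheta_{m-2}-\theta_j)}.
\]
The denominator tends to $\pm(2/\varphi+2/\varphi^2)=\pm2$. Hence $\rho\gamma_{e^*}$ tends to a limit $\gamma\neq0$.

\subsection{The choice of the egg}

For $\psi\in C_0^\infty(\R^2)$, let $\Lambda$ be the rotational average of the autocorrelation $y\mapsto\int\psi(x)\psi(x+y)\,dx$. We choose $\psi$ so that its support has diameter less than $1.8$ and
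\[
\mu:=2\gamma\,\partial_1\partial_2\Lambda(\eta)>0.
\]
To do so, take $\psi(x)=\psi_0(x)\pm\psi_0(x-\eta)$, where $\psi_0\geq0$ is a narrow radial bump. Away from the origin $\Lambda(y)=\pm\Lambda_0(|y|)$, where $\Lambda_0\neq0$ is supported in a short interval about $|\eta|$. With $r=|y|$ we have $\partial_1\partial_2\Lambda=\pm(\Lambda_0''-\Lambda_0'/r)y_1y_2/r^2$, and $\Lambda_0''-\Lambda_0'/r$ does not vanish identically. A slight dilation of $\psi$ makes it nonzero at $r=|\eta|$. It remains to choose the sign. From now on, constants may depend on $\psi$.

Let $k$ be large, and let $m$ be the least even number with $\rho\leq k^{-C-2}$. Then $m\to\infty$ as $k\to\infty$, and $1/\rho$ is bounded by a power of $k$. Define $\psi_\rho(x_1,x_2,x_3)=\psi(x_1/\rho,x_2/\rho)$ on the upper hemisphere, and $\psi_\rho=0$ on the lower one. Let $S_l$ be the Voronoi cells of a maximal $\rho$-separated subset of $\Sp^2$. Choose independently uniform random signs $\epsilon_l$, and rotations $U_l$ uniformly distributed among those that move $\omega$ into $S_l$. Put
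\[
f_0=\rho\sum_l\epsilon_l\sqrt{\area S_l}\;\psi_\rho\circ U_l^{-1},\qquad f(n)=f_0(n)+f_0(-n).
\]
The supports of the terms have bounded overlap. So for every outcome, the derivatives of $f$ of order $r\leq3$ are $O(\rho^{2-r})$. The covariance of $f_0$ is
\[
\mathbb E\,f_0(n)f_0(\tilde n)=4\pi\rho^2\int_{SO(3)}\psi_\rho(U^{-1}n)\,\psi_\rho(U^{-1}\tilde n)\,dU.
\]
It depends only on the distance of $n$ and $\tilde n$, and it vanishes if this distance is at least $1.8\rho$. In the magnified coordinates, $\rho^{-4}$ times the covariance converges smoothly to $\Lambda(y-\tilde y)$.

Fix $R$. We have $\zeta_j=O(1)$, and by \eqref{eq:response} also $\delta_j^0=O(\rho)$. Let $\tilde\delta_j$ be the part of \eqref{eq:response} that consists of the term $-f_\theta$ and the terms with $i>m-T$, where $T\geq1$ is a constant. Then
\[
|\delta_j^0-\tilde\delta_j|=O\big((\varphi^{-2T}+k^{-2})\rho\big).
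\]
Fix $T$ so that $|\zeta_j(\delta_j^0-\tilde\delta_j)|\leq\mu\rho/8$ for large $k$.

The covariance is invariant under reflection in the equator. Hence $\zeta_j$ is uncorrelated with $f$ and $f_\theta$ at $n(\theta_j)$. It is also uncorrelated with the values of $f$ at the tangency points in $\tilde\delta_j$ whose distance from $n(\theta_j)$ exceeds $1.8\rho$. Only the edge $e^*$ remains, and so
\[
\mathbb E(\zeta_j\tilde\delta_j)/\rho\to\mu\quad(k\to\infty),\qquad\mathbb E\,\zeta_j=0.
\]

The pair $(\zeta_j,\tilde\delta_j)$ depends only on the terms of $f_0$ supported within distance $O(\rho)$ of $\pm Rn(\theta_j)$, and $\rho=o(1/k)$. So the pairs with $j\leq k/2$ are independent, and so are the pairs with $j>k/2$. Apply Hoeffding's inequality to the two halves of $\sum_j\zeta_j\tilde\delta_j/\rho$ and of $\sum_j\zeta_jn'(\theta_j)$. By \eqref{eq:Q2}, there is a constant $a>0$ such that
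\[
\Pr\big(Q(R)<\mu\rho/2\big)=O(e^{-ak}).
\]
By \eqref{eq:Q2}, \eqref{eq:response} and the bounds on the derivatives of $f$, the function $Q$ has Lipschitz constant $O(1)$ on $SO(3)$. This group has a $\rho^2$-net with $O(\rho^{-6})$ elements, which is polynomial in $k$. Hence for large $k$ there is an outcome with $Q\geq\mu\rho/2$ on the whole net, and then $Q>0$ on $SO(3)$. By \eqref{eq:Q}, this proves Lemma~\ref{lem:beyond} and Theorem~\ref{thm:tangency}. \qed

\section{Proof of Theorem~\ref{thm:ball}}\label{sec:ball}

We use the notation of Section~\ref{sec:degree}. For an edge $e$, consider the half space model $\{(x,y,z):z>0\}$ with $t_e$ at infinity. Normalize it so that the vertex planes at $t_e$ are $x=\pm1$. The face planes at $t_e$ can then be written as $y=\pm\beta_e$, where $\beta_e>0$.

\begin{lem}\label{lem:tree}
If no Koebe polyhedron in $G$ has center of mass $o$, then the edge graph has a spanning tree that contains every edge with $\beta_e\geq2$ and no edge with $\beta_e<1$.
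\end{lem}

\begin{proof}
Represent $q\in D$ by a point of the unit hyperboloid, and let $\vol(q)$ be the volume of $T_qP^0$. Then $\vol(q)=\frac16\int e^{\langle X,q\rangle}\,dX$, where the integral is over the cone of $P^0$. Differentiation shows that the gradient of $\vol$ is a positive multiple of the field $\cm_3$. So $\vol$ has no critical point.

Fix $e$, and write $\beta=\beta_e$. Up to positive factors, the function $-\langle X_v,q\rangle$ equals $\big(z^2+(x-a)^2+(y-b)^2-r^2\big)/z$ for a vertex circle with center $(a,b)$ and radius $r$. For the two ends of $e$ it equals $2(1\mp x)/z$. Consider the section of the cone on which the coefficient of $z^2$ is $1$. It is a polyhedron with the vertices $(a,b,a^2+b^2-r^2)$ and the recession directions $(\pm1,0,2)$. This polyhedron is the epigraph of a function $\Gamma(a,b)$ on the strip $|b|\leq\beta$.

A circle touching $x=\pm1$ has $a^2+b^2-r^2=\pm2a+b^2-1$. So if $\pm a$ is large, then $\Gamma(a,b)=2|a|+\Gamma_\pm(b)$. Here $\Gamma_\pm$ is the piecewise linear interpolation of $b^2-1$ at the ordinates of the tangency points on $x=\pm1$, which include $\beta$ and $-\beta$. Up to a constant factor,
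\[
\vol=z^4\int_{-\beta}^{\beta}\int_{\R}\big(z^2+x^2+y^2-2xa-2yb+\Gamma(a,b)\big)^{-3}\,da\,db.
\]
Put $s=z^{-2}$. Replacing $\Gamma$ by $2|a|+\Gamma_\pm(b)$ on the two sides of $a=0$ changes the integrand on a compact set only. It changes the value by an analytic function of $(x,y,s)$ of order $s^2$. Integration in $a$ now gives
\[
\vol=\frac\beta{1-x^2}-\sum_\pm\frac s{2(1\mp x)}\int_{-\beta}^\beta\big(x^2+y^2+\Gamma_\pm(b)\big)\,db+O(s^2),
\]
and shows that $(1-x^2)\vol$ is analytic near $[-1,1]\times[-\beta,\beta]\times\{0\}$. In particular,
\[
(1-x^2)^2\,\partial_x\vol=2\beta x+O(s),\qquad(1-x^2)\,s^{-1}\partial_y\vol=-4\beta y+O(s).
\]
Thus for large $z$, the restriction of $\vol$ to the rectangle at height $z$ has exactly one critical point, and there $x,y=O(s)$. At this point
\[
\partial_s\vol=-\tfrac12I_e+O(s),\qquad I_e=\int_{-\beta}^\beta(\Gamma_++\Gamma_-)\,db.
\]
Since $b^2-1\leq\Gamma_\pm(b)\leq\beta^2-1$, we have $I_e>0$ if $\beta\geq2$, and $I_e<0$ if $\beta<1$.

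Take $M$ as in the proof of Lemma~\ref{lem:index}. As there, the gradient of $\vol$ points inward on the face facets and outward on the vertex facets. At the critical point of each rectangle we have $\partial_z\vol\neq0$. Let $L$ be the set of the edges for which this derivative is positive. If the horoballs are small, then $L$ contains the edges with $\beta_e\geq2$ and none with $\beta_e<1$.

On the rectangle of $e$, take the horizontal part of the gradient and add a small multiple of $\partial_z$, positive if $e\in L$ and negative otherwise. The function $\vol$ increases strictly in this direction. If the collars are thin, then this direction crosses the four neighboring facets in the same sense as the gradient. A partition of unity now gives a smooth vector field on $M$ that strictly increases $\vol$ and is transversal to all facets. Its set $M^-$ consists of the vertex facets and the rectangles of $L$.

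Every integral curve of this field leaves $M$, and its exit time is continuous. Hence $M^-$ is a deformation retract of $M$ (Wa\.zewski's principle). So $M^-$ is contractible, which means that $L$ is a spanning tree.
\end{proof}

Let $G$ be simple. The regular tetrahedron has center of mass $o$, so assume that $V>4$. At each end of an edge $e$ there is a third face. The circles of these two faces have radius $\beta_e$ and centers $(\pm1,0)$. Hence $\beta_e\leq1$, with equality only if the two faces are adjacent.

If equality never holds, then the tree of Lemma~\ref{lem:tree} cannot exist. If it holds for some edge, then four faces are pairwise adjacent. Since $V>4$, three of them form a separating triangle in the dual triangulation. The three edges dual to the sides of this triangle form a cut of the edge graph. For each of these edges, the two third faces lie on opposite sides of the triangle, so $\beta_e<1$. Again the tree cannot exist.

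Next, let $e$ be an edge of a $3$-cycle as in the theorem. The third vertex of the cycle and the third vertices of the two triangles at $e$ are distinct, and each is adjacent to both ends of $e$. Their circles are therefore nonoverlapping unit circles centered on the line $x=0$. Two of the centers are $(0,\pm\beta_e)$, and the third lies between them. So $\beta_e\geq2$. The tree would have to contain the whole cycle, which is impossible.

Finally, by the submap theorem of Bender, Gao and Richmond \cite{BGR}, all but an exponentially small fraction of the $3$-connected planar maps with $n$ edges contain a prescribed triangulated triangle as a submap. Choose one that has a separating triangle in its interior. \qed

\section{Concluding remarks and open questions}\label{sec:remarks}

\begin{rem}
The proof of Theorem~\ref{thm:main} uses only the following properties of $g$: it is continuous, $g(P)\in P$, it tends to infinity along spikes, and its heights along needles are as in one of Cases 1--3. For example, part (i) also holds for every convex combination of $\cc,\st,\cm_1,\cm_2$ and $\cm_3$, other than $\cm_3$ itself.
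\end{rem}

\begin{rem}
The egg in Theorem~\ref{thm:tangency}(ii) can be arbitrarily close to $\BB$ in the $C^\infty$-topology, but the class then has to vary. Indeed, fix $G$ and let $K\to\BB$. By Lemma~\ref{lem:compact}, the projective cages in Theorem~\ref{thm:tangency}(i) with $c=o$ approach the bounded polyhedra of \cite{Springborn}.
\end{rem}

\begin{prob}
Does every simplicial class contain a Koebe polyhedron with center of mass $o$? After Theorem~\ref{thm:ball}, only the $4$-connected triangulations remain.
\end{prob}

\begin{prob}
Let $K$ be an $o$-symmetric egg that has, in every class, a cage whose tangency points have barycenter $o$. Is $K$ an ellipsoid?
\end{prob}

\end{document}
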